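\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand\dto{\dashrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Gc{\mathcal G}
\newcommand\Hc{\mathcal H}
\newcommand\Ic{\mathcal I}
\newcommand\Kc{\mathcal K}
\newcommand\Oc{\mathcal O}
\newcommand\Rc{\mathcal R}
\newcommand\Sc{\mathcal S}
\newcommand\Zc{\mathcal Z}
\newcommand\Scc{\mathscr S}
\newcommand\Fitt{\mathfrak F}
\newcommand\Pf{\mathfrak P}
\newcommand\mm{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand\sat{\mathrm{sat}}
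\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\indeg{indeg}
\DeclareMathOperator\corank{corank}
\DeclareMathOperator\coker{coker}

\title[Fitting ideals and fibers with arbitrary base points]{Fitting ideals and fibers of parameterizations with arbitrary base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any rational map from $\PP^2$ to a projective space, we show that the Hilbert polynomial of every fiber of its graph, finite or not, is computed by the coranks of explicit matrices of moving hypersurfaces. This removes all the hypotheses from the corank formula of Botbol, Bus\'e and Chardin, and replaces its threshold degree by a non-increasing sequence of sharp thresholds. The result extends to maps from $\PP^1\times\PP^1$, and to maps from $\PP^n$ whose base locus may contain curves. For $n\geq3$, one-dimensional fibers require a correction term, which can be quadratic in the degree of the map.
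\end{abstract}

\maketitle

\section{Introduction}

In geometric modeling, a surface is most often known through a rational parameterization. To decide whether a point lies on the surface, to recover its parameters, or to detect a self-intersection there, one has to understand a fiber of this parameterization. Matrix representations reduce these tasks to linear algebra. Their columns record the moving planes that follow the parameterization, that is, the syzygies of its coordinates \cite{SC95,BJ03,BC05}. Such a matrix is computed once and can then be evaluated at any point.

Botbol, Bus\'e and Chardin \cite{BBC14} determined what the rank of the evaluated matrix measures. Let $\phi:\PP^2\dto\PP^3$ be birational onto a surface, and given by forms of degree $d$ that generate an ideal $I$ of $S=k[s_0,s_1,s_2]$. Assume that the base scheme is finite and locally a complete intersection. Their theorem says that, in every degree $\nu\geq \nu_0:=2d-2-\indeg(I^\sat)$, the corank at $p\in\PP^3$ of the matrix of moving planes is the value $HP_{F_p}(\nu)$ of the Hilbert polynomial of the fiber $F_p$ of the graph of $\phi$. The assumption on the base points cannot simply be dropped. If one of them needs four local generators, these matrices drop rank at every point of $\PP^3$ (Example \ref{ex:cone}).

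The aim of this paper is to obtain a corank formula with no assumption on the map. Let $\phi:\PP^2\dto\PP^r$ be any non-constant rational map, and let $M^t_\nu$ be the matrix of the moving hypersurfaces of degree at most $t$ that follow $\phi$ and have coefficients in $S_\nu$. Let $\tau$ be the largest relation type of the local ideals of the base points, so that $\tau=1$ in the setting of \cite{BBC14}. For $t\geq1$, let $\nu_t$ be the least integer $\geq d-2$ such that $I^t$ is saturated in all degrees $\geq\nu_t+td$. We prove that $\nu_0\geq\nu_1\geq\nu_2\geq\cdots$ and that
\begin{equation}\label{eq:main}
\corank M^t_\nu(p)=HP_{F_p}(\nu)\qquad\text{for all } p\in\PP^r,\quad t\geq\tau,\quad \nu\geq\nu_{t-1}
\end{equation}
(Corollary \ref{cor:plane}). There is a gain even when $\tau=1$: in Example \ref{ex:gain}, moving quadrics lower the threshold from $2d-3$ to $d-2$ for a map that contracts a line. The bounds are sharp. The condition $t\geq\tau$ is necessary and sufficient for $M^t_\nu$ to present a graded part of the Rees algebra (Theorem \ref{thm:equations}). Moreover, for \emph{every} map of degree $d\geq2$ considered in \cite{BBC14} such that $\nu_1>d-2$, the integer $\nu_1$ is the exact threshold for $t=2$ (Proposition \ref{prop:exact}).

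Formula \eqref{eq:main} is the case $n=2$ of Theorems \ref{thm:0dim} and \ref{thm:1dim}. These treat the fibers of dimension at most one of maps $\PP^n\dto\PP^r$ whose base scheme has dimension at most one and is locally a complete intersection outside a finite set. For $n\geq 3$, a non-reduced curve in a fiber can raise the threshold, and the correction that we find is attained by a map of $\PP^3$ for which the threshold is $d^2-d-1$. Base loci and fibers of dimension two or more are not considered here.

Several works come close to these results. Non-linear equations were used to shrink implicitization matrices in \cite{CGZ00,BCS10,BCh21}, and the threshold $\reg(I)-d$ of Bus\'e, Chardin and Simis is our $\nu_1$ when there is no base point. Finite fibers are controlled by the local cohomology of the blowup algebra, by a specialization result of Chardin (\cite[Proposition 6.3]{Cha13}, \cite[Theorem 3.2]{BC21}). This was applied in \cite{BBCY20} to the symmetric algebra of certain maps from threefolds with a base curve. Recently, Chen and Wang \cite[\S3.1]{CW26} studied hypersurface parameterizations with finitely many base points that need not be complete intersections. They prove a corank formula for the finite fibers that avoid the base points. They also show that the local cohomology of the Rees algebra vanishes in degrees $\nu\geq\nu_1$. With Chardin's result, this already gives \eqref{eq:main} in their setting for finite fibers, $\nu\geq\nu_1$ and $t\gg0$. Such a vanishing is not enough for a one-dimensional fiber (Example \ref{ex:quadratic}), and for these fibers we know of no earlier corank formula that allows arbitrary base points. Our main contributions are therefore the treatment of all one-dimensional fibers of maps from a plane, the exact degree $\tau$ of the equations that are needed, the thresholds $\nu_t$, and the extension to higher dimension with base curves.

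Section \ref{sec:def} introduces the matrices and establishes the cohomological estimates. The main theorems and their sharpness are proved in Section \ref{sec:main}. Section \ref{sec:comp} draws some computational consequences, including matrices of \emph{linear} forms that work for arbitrary base points. Section \ref{sec:link} compares our Fitting ideals with multiple-point schemes, and Section \ref{sec:bigraded} deals with tensor product surfaces.

\section{Fitting ideals associated to rational maps}\label{sec:def}

Let $k$ be an algebraically closed field of any characteristic, and let $n\geq2$. Set $S:=k[s_0,\ldots,s_n]$, $\mm:=(s_0,\ldots,s_n)$, $R:=k[x_0,\ldots,x_r]$ and $V:=R_1$. Let $\phi:\PP^n\dto\PP^r$ be given by forms $f_0,\ldots,f_r\in S$ of degree $d\geq1$ without common factor. We write $I:=(f_0,\ldots,f_r)$ and $B:=\Proj(S/I)$, and we assume throughout that
\begin{equation}\label{H}\tag{H}
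\left.\begin{array}{l}
-\ \dim B\leq 1,\\
-\ B \text{ is locally a complete intersection outside a finite set }\Sigma.
\end{array}\right\}
\end{equation}
This holds whenever $B$ is finite, so \eqref{H} is no restriction if $n=2$. Points of $\PP^r$ are closed points.

\subsection{Matrix representations of order $t$}
Write the Rees algebra of $I$ as $\Rc_I=S[x]/\Pf$. It is bigraded by $(\Rc_I)_{\nu,j}=(I^j)_{\nu+jd}$, and we set $(\Rc_I)_\nu:=\bigoplus_j(\Rc_I)_{\nu,j}$. It defines the graph $\Gamma\subset\PP^n\times\PP^r$ of $\phi$, with projections $\pi_1$ and $\pi_2$. The fiber over $p\in\PP^r$ is the scheme $F_p:=\pi_2^{-1}(p)\subset\PP^n$.

The space $\Pf_{\nu,j}$ consists of the forms $G(s;x)$ of bidegree $(\nu,j)$ such that $G(s;f)=0$. It is found by solving a linear system. Let $\Pf\langle t\rangle$ be the ideal generated by the elements of $\Pf$ of degree at most $t$ in $x$, and set $\Sc^t:=S[x]/\Pf\langle t\rangle$.

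\begin{defn}
For $t\geq1$, we denote by $M^t_\nu$ the matrix over $R$ whose columns are the coordinates, in the monomial basis of $S_\nu$, of bases of $\Pf_{\nu,1},\ldots,\Pf_{\nu,t}$. It is a presentation matrix of the $R$-module $(\Sc^t)_\nu$. The \emph{local relation type} $\tau$ of $\phi$ is the least $t\geq1$ such that $\Pf=\Pf\langle t\rangle:\mm^\infty$.
\end{defn}

Thus $\Sc^1$ is the symmetric algebra of $I$, and $M^1_\nu$ is the matrix of \cite{BBC14}. The integer $\tau$ is the least $t\geq 1$ such that the Rees algebra of the local ideal of $B$ at each point is defined by equations of degree at most $t$. Complete intersections are of linear type, so only the points of $\Sigma$ matter.

We now define the thresholds. Let $Y\subset\PP^n$ be a subscheme of dimension at most one, and let $C$ be its \emph{curve part}, obtained by removing the isolated and embedded points. We set
$$\eps(Y):=\min\{e\geq0 \ :\ H^0(\Oc_C(-j))=0 \text{ for all } j>e\}.$$
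This number is finite. It is zero if $C$ is empty, reduced, or arithmetically Cohen--Macaulay, and in particular it is always zero if $n=2$. For a graded module $N$, let $\indeg(N)$ be its initial degree and $a^0(N):=\sup\{\mu : H^0_\mm(N)_\mu\neq0\}$. Set $\eta:=(n-1)d-n$ and
\begin{align*}
\nu_0&:=\max\{\,n(d-1)-\indeg(I^\sat),\ \eta+\eps(B)\,\},\\
\nu_t&:=\max\{\,a^0(S/I^t)-td+1,\ \eta\,\}\qquad (t\geq1).
\end{align*}
Since $\indeg(I^\sat)\leq d$, we have $\nu_0=n(d-1)-\indeg(I^\sat)$ when $\eps(B)=0$. For $n=2$ these are the integers of the introduction.

\subsection{Fitting ideals and specialization}
Let $\Fitt^i_{\nu,t}(\phi)\subset R$ be the $i$-th Fitting ideal of $(\Sc^t)_\nu$. It vanishes at $p$ if and only if $\corank M^t_\nu(p)>i$. Here the corank is the dimension of the cokernel. This cokernel is $\Sc^t(p)_\nu$, where $\Sc^t(p)$ is the quotient of $S$ obtained from $\Sc^t$ by substituting coordinates of $p$ for $x$.

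Let $U_p\subset V$ be the hyperplane of linear forms that vanish at $p$. Set $I_p:=(u(f): u\in U_p)\subset I$ and $Y_p:=\Proj(S/I_p)$. When a point $p$ is fixed, we choose coordinates such that $p=(1:0:\cdots:0)$, so that $I_p=(f_1,\ldots,f_r)$.

\begin{lem}\label{lem:fiber}
Multiplication by $f_0^t$ induces an isomorphism $\Sc^t(p)\simeq (I^t/I_pI^{t-1})(td)$.
\end{lem}
\begin{proof}
We have $\Sc^t(p)=S/J$, where $J$ is generated by the elements $G(s;p)$ with $G\in\Pf$ of degree $j\leq t$ in $x$. Multiplying $G$ by $x_0^{t-j}$, we may take $j=t$. Then $G(s;p)$ is the coefficient of $x_0^t$ in $G$, so $J=I_pI^{t-1}:f_0^t$. Finally, $I^t=(f_0^t)+I_pI^{t-1}$.
\end{proof}

The scheme $\Proj\Sc^t(p)$ equals $F_p$ if $t\geq\tau$, and it agrees with $F_p$ outside $\Sigma$ for every $t$. Taking $t=1$ in the lemma, we get the following equalities of schemes:
\begin{equation}\label{eq:Yp}
Y_p=F_p \ \text{ outside } B,\qquad Y_p=B\ \text{ outside } F_p\cup\Sigma .
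\end{equation}
In particular, $\dim Y_p\leq1$ if and only if $\dim F_p\leq 1$. This is the case for every $p$ when $B$ is finite, because $B$ is cut out on $Y_p$ by one equation.

\begin{exmp}\label{ex:cone}
The cone $x_0x_2=x_1^2$ is parameterized by
$$\phi=(s_0s_1^3:s_0s_1^2s_2:s_0s_1s_2^2:s_0s_2^3+s_1^4).$$
The base points are $b=(1:0:0)$, with local ideal $(s_1,s_2)^3$, and $(0:0:1)$, with local ideal $(s_0+s_1^4,s_1^5)$. The first ideal needs four generators, so every syzygy of the $f_i$ vanishes at $b$. Hence $M^1_\nu(p)$ has positive corank for all $\nu\geq0$ and all $p\in\PP^3$. On the other hand $\tau=2$, and $\nu_0=2$ because $I^\sat$ contains no cubic. By Corollary \ref{cor:plane} below, the matrix $M^2_2$, which has six rows, drops rank exactly on the cone. Its corank is $5$ at the vertex, where the fiber is the conic $s_0s_1=0$.
\end{exmp}

\subsection{Cohomology of the powers of the base ideal}\label{sec:koszul}
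In view of Section \ref{sec:bigraded}, we work in this subsection on a smooth projective variety $X$ of dimension $n$. The $f_i$ are sections of a line bundle $L$, and their zero scheme $B$, with ideal sheaf $\Ic$, satisfies \eqref{H}. We fix a second line bundle $A$. The case of $\PP^n$ is $L=\Oc(d)$ and $A=\Oc(\nu)$.

With the convention that $\Ic^j=\Oc_X$ for $j\leq0$, set
$$\Ac_j:=\Ic^j\otimes L^j\otimes A,\qquad W_j:=H^0(X,\Ac_j)\qquad(j\in\ZZ).$$
A linear form $u\in V$ acts by multiplication by $u(f)$, which maps $\Ac_j$ to $\Ac_{j+1}$. For a subspace $U\subset V$ and an integer $t\geq1$, we thus obtain a Koszul complex
$$\Kc_\bullet(U,t):\qquad\cdots\to{\textstyle\bigwedge^2}U\otimes\Ac_{t-2}\to U\otimes\Ac_{t-1}\to\Ac_t\to0 .$$
We denote its cycles, boundaries and homology by $\Zc_i(U,t)$, $\Bc_i(U,t)$ and $\Hc_i(U,t)$. Let $Y_U\supset B$ be the zero scheme of the $u(f)$, $u\in U$, and let $\Ic_U$ be its ideal sheaf. The complex is exact outside $Y_U$, and $\Bc_0(U,t)=\Ic_U\Ic^{t-1}\otimes L^t\otimes A$. These complexes are the analogues for ordinary powers of the Skoda complexes of multiplier ideals \cite[\S9.6]{Laz04}. We use them through a diagram chase that goes back to Gruson, Lazarsfeld and Peskine \cite{GLP83}.

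\begin{lem}\label{lem:chase}
Let $\Kc_\bullet$ be a complex of coherent sheaves on $X$ whose homology is supported in dimension at most one. Let $i\geq1$ and $a\geq0$. If $H^{i+l}(\Kc_{a+1+l})=0$ for all $l\geq0$, then $H^i(\Bc_a)=0$.
\end{lem}
\begin{proof}
Since $H^i(\Kc_{a+1})=0$, the space $H^i(\Bc_a)$ embeds in $H^{i+1}(\Zc_{a+1})$. Since $H^{i+1}(\Hc_{a+1})=0$, the latter is a quotient of $H^{i+1}(\Bc_{a+1})$. We conclude by descending induction on $i$, the claim being trivial for $i>n$.
\end{proof}

\begin{lem}\label{lem:local}
Let $z\in X\setminus\Sigma$ be a point at which $\Ic_U=\Ic$. Then $\Hc_i(U,t)_z=0$ for $i<t$. In particular, $\Hc_i(V,t)$ has finite support for $i<t$.
\end{lem}
\begin{proof}
We may assume that $z\in B$. Let $E:=\bigoplus_{j\in\ZZ}\Ic_z^jT^j$ be the extended Rees algebra. After trivializing $L$ and $A$, the complex $\Kc_\bullet(U,t)_z$ is the degree $t$ strand of the Koszul complex over $E$ of the elements $u(f)T$. A change of basis of $U\otimes\Oc_z$ turns these elements into $g_1T,\ldots,g_cT,0,\ldots,0$, where $g_1,\ldots,g_c$ is a regular sequence generating $\Ic_z$.

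We have the standard presentation $E=\Oc_z[v,y_1,\ldots,y_c]/(vy_l-g_l)_l$ as a complete intersection, with $v=T^{-1}$ and $y_l=g_lT$. The Koszul complex of $(vy_l-g_l,y_l)_l$ is isomorphic to that of the regular sequence $(g_l,y_l)_l$. So the Koszul complex of $y_1,\ldots,y_c$ over $E$ resolves $E/(y)=(\Oc_z/\Ic_z)[v]$, which lives in degrees $\leq0$. Adding the zero elements, we find that the $i$-th homology is a sum of copies of $(E/(y))(-i)$. It vanishes in degrees $t>i$.
\end{proof}

The next lemma controls the contribution of curves. A condition on the sections of negative degree of a base curve was already used in \cite{BBCY20}.

\begin{lem}\label{lem:curve}
Assume that $Y_U$ has dimension at most one and is locally a complete intersection outside a finite set. Let $C$ be its curve part. If
\begin{equation}\label{eq:nosection}
H^0(\Oc_C\otimes\omega_X\otimes L^{n-1}\otimes A^{-1})=0,
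\end{equation}
then $H^1(\Hc_a(U,a))=0$ for all $a\geq1$. On $\PP^n$, condition \eqref{eq:nosection} holds for $\nu\geq\eta+\eps(Y_U)$.
\end{lem}
\begin{proof}
We have $\Hc_a(U,a)=\Gc_a\otimes A$, where $\Gc_a$ is the ordinary Koszul homology, at the middle term of
$${\textstyle\bigwedge^{a+1}}U\otimes L^{-1}\to{\textstyle\bigwedge^{a}}U\otimes\Oc_X\to{\textstyle\bigwedge^{a-1}}U\otimes L.$$
These sheaves are supported on $Y_U$, so we may assume that $C\neq\emptyset$. Set $m:=\dim U$ and $q:=m-n+1$. Depth sensitivity and self-duality of the Koszul complex show that $\Gc_a=0$ for $a>q$, and that
$$\Gc_q\simeq\mathcal{E}xt^{n-1}(\Oc_{Y_U},\Oc_X)\otimes L^{1-n}\simeq\omega_C\otimes\omega_X^{-1}\otimes L^{1-n}.$$
By Serre duality on the Cohen--Macaulay curve $C$, condition \eqref{eq:nosection} says that $H^1(\Gc_q\otimes A)=0$.

Now let $a\leq q$. Contraction by an element of $U^*$ anticommutes with the Koszul differential. Hence contraction induces a map $\gamma:\bigwedge^{q-a}U^*\otimes\Gc_q\to\Gc_a$. We claim that $\gamma$ is onto at each generic point $\xi$ of $C$. Choose a basis $e_1,\ldots,e_m$ of $U$ such that $e_1(f),\ldots,e_{n-1}(f)$ generate $\Ic_{U,\xi}$. For $j\geq n$ there is then a $1$-cycle $z_j=e_j-\sum_{l<n}c_{jl}e_l$ with $c_{jl}\in\Oc_{X,\xi}$. As the chosen generators form a regular sequence, the Koszul homology at $\xi$ is the exterior algebra over $\Oc_{C,\xi}$ on $z_n,\ldots,z_m$. Up to sign, every product of $a$ distinct $z_j$ is obtained by contracting $z_n\wedge\cdots\wedge z_m$ with $q-a$ of the dual vectors $e_n^*,\ldots,e_m^*$. This proves the claim.

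Thus $\gamma$ has a cokernel of finite support, and a kernel supported in dimension at most one. So $\gamma\otimes A$ is onto on $H^1$, and $H^1(\Gc_a\otimes A)=0$. Finally, on $\PP^n$ the sheaf in \eqref{eq:nosection} is $\Oc_C(\eta-1-\nu)$.
\end{proof}

The term $\indeg(I^\sat)$ in $\nu_0$ comes from the following lemma. It extends an estimate of \cite[\S2.3]{BBC14} for ideals that are locally generated by three elements.

\begin{lem}\label{lem:indeg}
Let $K_\bullet$ be the Koszul complex over $S$ of some forms of degree $d$, and let $H_\bullet$ be its homology. Assume that these forms generate an ideal $J$ with $\dim S/J\leq2$. If $a\geq1$ and $\nu\geq n(d-1)-\indeg(J^\sat)$, then $H^0_\mm(H_{a-1})_{\nu+ad}$ embeds in $H^2_\mm(H_a)_{\nu+ad}$.
\end{lem}
\begin{proof}
We have $H^i_\mm(H_\bullet)=0$ for $i\geq3$, and $H^i_\mm(K_\bullet)=0$ for $i\neq n+1$. The two spectral sequences of the \v Cech--Koszul double complex therefore give an exact sequence of graded $S$-modules
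$$H_{n+a}(H^{n+1}_\mm(K_\bullet))\xrightarrow{\ \alpha\ }H^0_\mm(H_{a-1})\longrightarrow H^2_\mm(H_a).$$
We must show that $\alpha$ is zero in degree $\nu+ad$. Its graded $k$-dual is a map
$$\alpha^\vee:H^0_\mm(H_{a-1})^\vee\to H^{n+a}(\Hom_S(K_\bullet,S(-n-1)))$$
whose source has finite length. Let $c$ be a cocycle of degree $-\nu-ad$ whose class is in the image of $\alpha^\vee$. For large $N$, the elements of $\mm^Nc$ are coboundaries, so their coordinates lie in $J$. Hence the coordinates of $c$ lie in $J^\sat$. But these coordinates have degree
$$(n+a)d-n-1-\nu-ad=n(d-1)-1-\nu<\indeg(J^\sat).$$
Therefore $c=0$.
\end{proof}

\begin{defn}
The line bundle $A$ is \emph{admissible} if $H^i(A\otimes L^{-j})=0$ whenever $0\leq j<i$. It is \emph{strongly admissible} if it is admissible and one of the following holds:
\begin{itemize}
\item[(a)] $H^i(A\otimes L^{-i})=0$ for all $i\geq1$;
\item[(b)] $X=\PP^n$ and $\nu\geq n(d-1)-\indeg(I^\sat)$.
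\end{itemize}
\end{defn}

On $\PP^n$, the bundle $\Oc(\nu)$ is admissible for $\nu\geq\eta$, and strongly admissible for $\nu\geq\nu_0$.

\begin{prop}\label{prop:key}
Assume that $A$ is admissible. Let $t\geq1$, and let $U\subset V$ be such that $\dim Y_U\leq1$.
\begin{itemize}
\item[(i)] We have $H^i(\Ac_j)=0$ if $i\geq1$ and $i+j\geq1$. Moreover, $H^i(\Bc_a(U,t))=0$ if $i\geq1$ and $0\leq a<t$.
\item[(ii)] Let $1\leq a\leq t$. If $a=t$, assume that $A$ is strongly admissible. Then the cokernel of $H^0(\Kc_a(U,t))\to H^0(\Bc_{a-1}(U,t))$ embeds in $H^1(\Hc_a(U,t))$.
\item[(iii)] We have $W_j=V\cdot W_{j-1}$ for $j\geq2$. This also holds for $j=1$ if $A$ is strongly admissible and $H^1(\Hc_1(V,1))=0$.
\end{itemize}
\end{prop}
\begin{proof}
(i) We prove the first claim by induction on $j$. For $j\leq0$ it is the hypothesis. For $j\geq1$ we have $\Ac_j=\Bc_0(V,j)$. By induction $H^{i+l}(\Ac_{j-1-l})=0$ for $l\geq0$, because $i+j-1\geq1$, and Lemma \ref{lem:chase} applies. The second claim follows from the same lemma, since $H^{i+l}(\Ac_{t-a-1-l})=0$ by the first claim.

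(ii) The cokernel embeds in $H^1(\Zc_a(U,t))$, so we are done if $H^1(\Bc_a(U,t))=0$. For $a<t$ this is (i). For $a=t$ in case (a), it follows from Lemma \ref{lem:chase}, because $\Kc_{t+1+l}(U,t)$ is a sum of copies of $A\otimes L^{-1-l}$.

In case (b), with $a=t$, let $J\subset I$ be generated by the $u(f)$, $u\in U$, and use the notation of Lemma \ref{lem:indeg}. Then $H^0(\Kc_a(U,a))=(K_a)_{\nu+ad}$, and $H^0(\Bc_{a-1}(U,a))$ is the part of degree $\nu+ad$ of the saturation of the boundaries in $K_{a-1}$. So the cokernel is $H^0_\mm(H_{a-1})_{\nu+ad}$. We also have $H^1(\Hc_a(U,a))=H^2_\mm(H_a)_{\nu+ad}$. Lemma \ref{lem:indeg} applies because $\indeg(J^\sat)\geq\indeg(I^\sat)$.

(iii) Apply (ii) to $\Kc_\bullet(V,j)$ with $a=1$. For $j\geq2$ we have $H^1(\Hc_1(V,j))=0$ by Lemma \ref{lem:local}.
\end{proof}

\subsection{Equations of the Rees algebra}
We return to $\PP^n$, where $W_j=((I^j)^\sat)_{\nu+jd}$ for $j\geq0$. When $B=\emptyset$, the monotonicity of $(\nu_t)_{t\geq1}$ below follows from \cite{EH10}.

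\begin{cor}\label{cor:thresholds}
We have $\nu_0\geq\nu_1\geq\nu_2\geq\cdots\geq\eta$. If $t\geq1$ and $\nu\geq\nu_{t-1}$, then $W_j=(I^j)_{\nu+jd}$ for all $j\geq t-1$.
\end{cor}
\begin{proof}
The equality holds for $j=t-1$, by the definition of $\nu_{t-1}$ if $t\geq2$ and trivially if $t=1$. It propagates to larger $j$ by Proposition \ref{prop:key}(iii). For the step from $j=0$ to $j=1$ we use Lemma \ref{lem:curve}, which applies since $\nu_0\geq\eta+\eps(B)$. Taking $j=t$, we obtain $\nu_t\leq\nu_{t-1}$.
\end{proof}

Above the threshold, the equations of $\Rc_I$ of high degree are determined locally at the base points.

\begin{thm}\label{thm:equations}
Let $t\geq1$ and $\nu\geq\nu_{t-1}$. For all $j>t$,
$$\Pf_{\nu,j}/V\cdot\Pf_{\nu,j-1}\simeq\bigoplus_{b\in\Sigma}\Hc_1(V,j)_b .$$
Consequently, $(\Sc^t)_\nu=(\Rc_I)_\nu$ if and only if $t\geq\tau$.
\end{thm}
\begin{proof}
The left-hand side is $\Tor^R_1((\Rc_I)_\nu,k)_j$, which we compute with the Koszul complex of $x_0,\ldots,x_r$. Since $j-2\geq t-1$, Corollary \ref{cor:thresholds} identifies it with the quotient of $H^0(\Zc_1(V,j))$ by the image of $H^0(\Kc_2(V,j))$.

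We claim that this image is $H^0(\Bc_1(V,j))$. If $j\geq3$, then $H^1(\Hc_2(V,j))=0$ by Lemma \ref{lem:local}. If $j=2$, then $\nu\geq\nu_0$, and the same vanishing holds by Lemma \ref{lem:curve}. In both cases Proposition \ref{prop:key}(ii), with $a=2$, proves the claim. As $H^1(\Bc_1(V,j))=0$ by Proposition \ref{prop:key}(i), the quotient is $H^0(\Hc_1(V,j))$, and $\Hc_1(V,j)$ is supported on $\Sigma$.

The same computation over the local ring at $b$ shows that $\Hc_1(V,j)_b$ is the module of equations of degree $j$ of the Rees algebra of $\Ic_b$, modulo the multiples of the equations of degree $j-1$. These modules vanish for all $b$ and all $j>t$ if and only if $t\geq\tau$.
\end{proof}

\section{Fibers of the projection of the graph of $\phi$}\label{sec:main}

Fix a point $p$ with $\dim Y_p\leq1$, and set $U:=U_p$, so that $Y_U=Y_p$. For $t\geq\tau$, Lemma \ref{lem:fiber} gives an exact sequence
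\begin{equation}\label{eq:ses}
0\to\Bc_0(U,t)\to\Ac_t\to\Oc_{F_p}\otimes A\to0,
\end{equation}
in which $gf_0^t$ is sent to the restriction of $g$ to $F_p$. It induces a map
$$\rho_p:W_t/U\cdot W_{t-1}\longrightarrow H^0(\Oc_{F_p}\otimes A).$$
The next proposition uses only \eqref{eq:ses} and the results of \S\ref{sec:koszul}.

\begin{prop}\label{prop:rho}
Let $t\geq\tau$. Assume that $A$ is admissible, and strongly admissible if $t=1$. Then $H^i(\Oc_{F_p}\otimes A)=0$ for $i\geq1$, the map $\rho_p$ is onto, and its kernel embeds in $H^1(\Hc_1(U,t))$. This last space is zero if $H^1(\Hc_1(U,1))=0$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:key}(i), the first two sheaves in \eqref{eq:ses} have no higher cohomology. Hence the third has none, and $\rho_p$ is onto with kernel $H^0(\Bc_0(U,t))/U\cdot W_{t-1}$. This kernel embeds in $H^1(\Hc_1(U,t))$ by Proposition \ref{prop:key}(ii).

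For $j\geq2$, the decomposition $V=U\oplus kx_0$ exhibits $\Kc_\bullet(V,j)$ as the cone of the multiplication by $f_0$ from $\Kc_\bullet(U,j-1)$ to $\Kc_\bullet(U,j)$. We get an exact sequence
$$\Hc_1(U,j-1)\to\Hc_1(U,j)\to\Hc_1(V,j).$$
The last sheaf has finite support by Lemma \ref{lem:local}, and the first is supported in dimension at most one. Therefore $H^1(\Hc_1(U,j-1))\to H^1(\Hc_1(U,j))$ is onto. The last assertion follows by induction.
\end{proof}

By Lemma \ref{lem:fiber} and Corollary \ref{cor:thresholds}, we have
\begin{equation}\label{eq:coker}
\coker M^t_\nu(p)\simeq W_t/U\cdot W_{t-1}\qquad\text{for }\nu\geq\nu_{t-1}.
\end{equation}
Under this identification, $\rho_p$ is induced by the restriction to $F_p$ of the forms of degree $\nu$. We first consider finite fibers, including empty ones.

\begin{thm}[0-dimensional fibers]\label{thm:0dim}
Assume that $F_p$ is finite. Then, for all $t\geq\tau$ and $\nu\geq\nu_{t-1}$,
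$$\corank M^t_\nu(p)=\deg F_p .$$
\end{thm}
\begin{proof}
By \eqref{eq:coker} and Proposition \ref{prop:rho}, it suffices to show that $H^1(\Hc_1(U,t))=0$. By \eqref{eq:Yp}, we have $\Ic_U=\Ic$ outside a finite set. If $t\geq2$, Lemma \ref{lem:local} then shows that $\Hc_1(U,t)$ has finite support. If $t=1$, we note that $Y_p$ is locally a complete intersection outside a finite set and has the same curve part as $B$. Since $\nu\geq\nu_0\geq\eta+\eps(B)$, Lemma \ref{lem:curve} applies.
\end{proof}

\begin{thm}[1-dimensional fibers]\label{thm:1dim}
Assume that $\dim F_p=1$. Then, for all $t\geq\tau$ and $\nu\geq\nu_{t-1}$,
$$\corank M^t_\nu(p)\geq HP_{F_p}(\nu).$$
Equality holds if $Y_p$ is locally a complete intersection outside a finite set and $\nu\geq\eta+\eps(Y_p)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:rho}, we have $HP_{F_p}(\nu)=\dim H^0(\Oc_{F_p}(\nu))$ and $\rho_p$ is onto. With \eqref{eq:coker}, this gives the inequality. Under the additional hypotheses, $H^1(\Hc_1(U,1))=0$ by Lemma \ref{lem:curve}, so $\rho_p$ is injective.
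\end{proof}

If $B$ is finite, then $Y_p$ and $F_p$ have the same curve part. So, in any dimension, equality holds for all $\nu\geq\nu_{t-1}$ as soon as this curve is reduced. In the plane no condition is left.

\begin{cor}\label{cor:plane}
Let $\phi:\PP^2\dto\PP^r$ be any non-constant rational map. Let $t\geq\tau$ and $\nu\geq\nu_{t-1}$. Then, for every $p\in\PP^r$, the columns of $M^t_\nu(p)$ span the degree $\nu$ part of the saturated ideal of $F_p$, and
$$\corank M^t_\nu(p)=HP_{F_p}(\nu).$$
In particular, $\Fitt^i_{\nu,t}(\phi)$ vanishes at $p$ if and only if $HP_{F_p}(\nu)>i$.
\end{cor}
\begin{proof}
The scheme $B$ is finite, so \eqref{H} holds and $\dim Y_p\leq1$. Outside a finite set, $Y_p$ is a Cartier divisor of $\PP^2$, possibly empty, and $\eps(Y_p)=0$. Since $\nu\geq\eta$, the map $\rho_p$ is bijective by Lemma \ref{lem:curve} and Proposition \ref{prop:rho}. We conclude by \eqref{eq:coker}.
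\end{proof}

The matrices, the fibers and the integers $\tau$ and $\nu_t$ are compatible with field extensions. So the corollary also holds over an arbitrary field, and at non-closed points.

We now turn to sharpness. The first result applies to every parameterization of degree $d\geq2$ considered in \cite{BBC14}.

\begin{prop}\label{prop:exact}
Assume that $d\geq2$, that $\phi:\PP^n\dto\PP^{n+1}$ is birational onto a hypersurface $\Scc$, and that $B$ is finite and locally a complete intersection. If $\nu_1>\eta$, then $M^2_{\nu_1-1}(p)$ has positive corank at every $p\in\PP^{n+1}$. Thus the corank formula for $t=2$ fails in degree $\nu_1-1$.
\end{prop}
\begin{proof}
We may take $\Sigma=\emptyset$. Set $\nu:=\nu_1-1\geq\eta\geq0$ and $Q_j:=W_j/(I^j)_{\nu+jd}$. By the definition of $\nu_1$, we have $Q_1\neq0$. The multiplication maps $\theta_p:U_p\otimes Q_1\to Q_2$ are the fibers of a map of vector bundles
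$$\theta:\Omega_{\PP^{n+1}}(1)\otimes Q_1\to\Oc_{\PP^{n+1}}\otimes Q_2 .$$
If $F_p$ is finite, Proposition \ref{prop:rho} and Lemma \ref{lem:local} show that $W_2/U_p\cdot W_1\simeq H^0(\Oc_{F_p}(\nu))$. Hence $\coker\theta_p$ is the cokernel of $S_\nu\to H^0(\Oc_{F_p}(\nu))$. It is zero if $F_p$ is empty or a reduced point. By birationality, $\theta$ is therefore onto outside a closed subset of $\Scc$ that has codimension at least two in $\PP^{n+1}$.

Suppose that $M^2_\nu(p)$ has corank zero for some $p$. By semicontinuity we may take $p\notin\Scc$. With $U:=U_p$, we then have $\Ic_U=\Ic$ by \eqref{eq:Yp}, and $(I^2)_{\nu+2d}=U\cdot I_{\nu+d}$ by Lemma \ref{lem:fiber}. We claim that $\theta_p$ is injective.

In $\Kc_\bullet(U,2)$ we have $\Zc_1=\Bc_1$ by Lemma \ref{lem:local}. We also have $H^{l}(\Kc_{2+l})=0$ for all $l\geq1$. Indeed, $\Kc_{2+l}$ is a sum of line bundles, and it is zero for $l\geq n$ since $\dim U=n+1$. By Lemma \ref{lem:chase}, $H^1(\Bc_2)=0$. As $\Hc_2$ has finite support, $H^1(\Zc_2)=0$. It follows that the sequence
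$${\textstyle\bigwedge^2}U\otimes S_\nu\to U\otimes W_1\to W_2$$
is exact. Now let $w\in U\otimes W_1$ have its image in $(I^2)_{\nu+2d}$. After subtracting an element of $U\otimes I_{\nu+d}$, we may assume that this image is zero. Then $w$ is a boundary, so $w\in U\otimes I_{\nu+d}$. This proves the claim.

The two bundles thus have the same rank, and $\det\theta$ is a section of $\Oc(\dim Q_1)$ that does not vanish in codimension one. This is impossible, since $\dim Q_1>0$.
\end{proof}

The following maps show that, in general, no choice of $t$ leads to a better threshold.

\begin{exmp}
(1) Let $0\leq j\leq d-1$, and take $f_0=s_0^d$ and
$$I_p=(s_1^d,\ldots,s_n^d)+s_2^{d-j}(s_1,s_2)^j.$$
The algebra $D:=S/(I_p+(s_0))$ is Artinian, with top degree $m=n(d-1)-j$. Hence $a^0(S/I)=m+d-1$ and $\nu_1=m$. As $f_0$ is regular modulo $I_p$, we have $\Sc^t(p)=S/I_p=D[s_0]$ for every $t$. Its Hilbert function in degree $\nu$ is $\dim D_{\leq\nu}$, which equals $\deg F_p$ if and only if $\nu\geq m$. In this way every value of $\nu_1$ from $\eta+1$ to $n(d-1)$ occurs as the exact threshold for all $t$.

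(2) Let $n=2$, $d\geq2$ and $\phi=(f_0:hg_1:hg_2)$, where the forms are general and $h$ is linear. Then $I^\sat=(f_0,h)$ and $\nu_0=2d-3$. At $p=(1:0:0)$ we have $\Sc^t(p)=S/(hg_1,hg_2)$ for every $t$. Its Hilbert function differs from its Hilbert polynomial in degree $2d-4$. So the bound $\nu_0-1$, stated in \cite{BBC14} for the one-dimensional fibers of birational maps, does not extend to all maps.
\end{exmp}

The last example shows that the term $\eps(Y_p)$ in Theorem \ref{thm:1dim} is sharp. It also shows that no threshold linear in $d$ exists for $n=3$, even with a single complete intersection base point. The ideal $I_p$ is the one found by Caviglia \cite{Cav04} as an ideal of large regularity.

\begin{exmp}\label{ex:quadratic}
Let $d\geq4$, $p=(1:0:0:0)$ and
$$\phi=(s_2^d:s_0^d:s_1^d:s_0s_2^{d-1}-s_1s_3^{d-1}):\PP^3\dto\PP^3 .$$
The surface $f_3=0$ is smooth along the line $s_0=s_1=0$, and $Y_p$ is $d$ times this line on the surface. The form $f_0$ is regular on $Y_p$. Hence $B$ is a complete intersection point, $\tau=1$ and $F_p=Y_p$. Grading by the degree in $s_0,s_1$, we see that the direct image of $\Oc_{Y_p}$ under $(s_2:s_3)$ is $\bigoplus_{i=0}^{d-1}\Oc_{\PP^1}(i(d-2))$. So $\eps(Y_p)=(d-1)(d-2)$. As $\nu_0\leq3(d-1)\leq d^2-d-2$, Theorem \ref{thm:1dim} gives equality for $\nu\geq d^2-d-1$.

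For $\nu=d^2-d-2$, the inequality is strict for every $t$. By Theorem \ref{thm:equations}, it suffices to check this for $t=1$. The monomial $g:=s_0^{d-1}s_1s_2^{d^2-3d}s_3^{d-2}$ has degree $\nu$ and vanishes on the scheme $F_p$. The substitution $s_0\mapsto s_3^{d-1}$, $s_1\mapsto s_2^{d-1}$ maps $I_p$ into $(s_2^{d^2-d},s_3^{d^2-d})$, and it maps $gf_0$ to $(s_2s_3)^{d^2-d-1}$. Hence $gf_0\notin I_p$, and $g$ defines a nonzero element of $\ker\rho_p$.
\end{exmp}

\section{Computational aspects}\label{sec:comp}

In this section $n=2$ and $\phi$ is arbitrary.

\subsection{Reading a fiber from two ranks}
By Corollary \ref{cor:plane}, the rank comparison of \cite[\S4]{BBC14} applies to every map. Choose $t\geq\tau$ and $\nu\geq\nu_{t-1}$; the value $\nu=2d-2$ is always allowed. Let $c$ and $c'$ be the coranks of $M^t_\nu(p)$ and $M^t_{\nu+1}(p)$. Then $F_p$ consists of a curve of degree $\delta=c'-c$, empty if $\delta=0$, and of a residual finite scheme of length $c-\delta(2\nu+3-\delta)/2$. Raising $t$ can reduce the number of rows substantially.

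\begin{exmp}\label{ex:gain}
Let $d\geq2$ and $\mathfrak q:=(s_0^{d-1},s_1^{d-1},s_2^{d-1})$.

(1) Assume that $k$ has characteristic zero. Let $\ell:=s_0+s_1+s_2$, let $h$ be a linear form independent of $\ell$, and let
$$\phi=(\ell^d:hs_0^{d-1}:hs_1^{d-1}:hs_2^{d-1}).$$
This map contracts the line $h=0$. We have $I^\sat=(\ell^d,h)$, so $\tau=1$ and $\nu_0=2d-3$. Moreover, $I^\sat/I\simeq(S/(\mathfrak q+(\ell^d)))(-1)$. By the strong Lefschetz property \cite{Sta80}, multiplication by $\ell^{2j-3d+6}$ maps $(S/\mathfrak q)_{3d-6-j}$ onto $(S/\mathfrak q)_j$ when $2j\geq3d-6$. Hence $S/(\mathfrak q+(\ell^d))$ vanishes in degrees $\geq2d-3$, and $\nu_1=d-2$. So the corank formula holds at all points for $M^2_{d-2}$, which has $\binom d2$ rows, whereas $M^1_{\nu_0}$ has $\binom{2d-1}{2}$ rows.

(2) The thresholds can keep decreasing after $\nu_1$. For $I=\mm\mathfrak q$, the ideal $I^t$ is the truncation of $\mathfrak q^t$ in degree $td$, and $a^0(S/\mathfrak q^t)=(t+2)(d-1)-3$. Thus $\nu_t=\max\{2d-4-t,\ d-2\}$ for $t\geq1$.
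\end{exmp}

\subsection{Matrices of linear forms}
One can keep linear entries by restricting the coefficients of the moving planes to a suitable ideal, an idea that is used in \cite{CW26}. Let $N^t_\nu$ be the matrix whose rows are indexed by a basis of $W_{t-1}=((I^{t-1})^\sat)_{\nu+(t-1)d}$, and whose columns are given by a basis of the moving planes $\sum g_ix_i$ with $g_i\in W_{t-1}$ and $\sum g_if_i=0$. For these matrices the threshold depends only on $d$.

\begin{prop}
If $t\geq\max\{\tau,2\}$ and $\nu\geq d-2$, then $\corank N^t_\nu(p)=HP_{F_p}(\nu)$ for all $p\in\PP^r$.
\end{prop}
\begin{proof}
The columns of $N^t_\nu(p)$ span the space of those $g_0\in W_{t-1}$ such that $g_0f_0\in U_p\cdot W_{t-1}$. So multiplication by $f_0$ identifies the cokernel with $V\cdot W_{t-1}/U_p\cdot W_{t-1}$. This is $W_t/U_p\cdot W_{t-1}$ by Proposition \ref{prop:key}(iii). As in Corollary \ref{cor:plane}, Lemma \ref{lem:curve} and Proposition \ref{prop:rho} show that its dimension is $HP_{F_p}(\nu)$.
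\end{proof}

\section{Link with multiple-point schemes}\label{sec:link}

Mond and Pellikaan \cite{MP89} define the multiple-point schemes in the target of a finite map by the Fitting ideals of the direct image of the structure sheaf. The comparison made in \cite[\S5]{BBC14} extends to every map that satisfies \eqref{H}. Write $\Oc_\Gamma(\nu,j):=\pi_1^*\Oc(\nu)\otimes\pi_2^*\Oc(j)$.

\begin{prop}
Let $t\geq\tau$ and $\nu\geq\nu_{t-1}$. Then $M^t_\nu$ is a presentation matrix of the sheaf $\pi_{2*}\Oc_\Gamma(\nu,0)$. On the open set of points with finite fiber, the sheaf associated to $\Fitt^i_{\nu,t}(\phi)$ is the $i$-th Fitting ideal of $\pi_{2*}\Oc_\Gamma$. In particular, on this open set it depends neither on $\nu$ nor on $t$.
\end{prop}
\begin{proof}
For $j\gg0$ we have $\pi_{1*}\Oc_\Gamma(\nu,j)=\Ac_j$, and hence $H^0(\Oc_\Gamma(\nu,j))=W_j$. This space is $(\Sc^t)_{\nu,j}$ by Corollary \ref{cor:thresholds} and Theorem \ref{thm:equations}, which proves the first claim. Over the given open set, $\pi_2$ is finite. A line bundle on a semi-local scheme is trivial, so $\pi_{2*}\Oc_\Gamma(\nu,0)$ and $\pi_{2*}\Oc_\Gamma$ have isomorphic stalks there. They therefore have the same Fitting ideals.
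\end{proof}

For instance, suppose that $\phi$ is generically finite onto a hypersurface with equation $P$. Localizing at $(P)$ shows that the greatest common divisor of the maximal minors of $M^t_\nu$ is $P^{\deg\phi}$, with no extraneous factor.

\section{The case of bi-graded parameterizations}\label{sec:bigraded}

Let $\phi:\PP^1\times\PP^1\dto\PP^r$ be given by forms of bidegree $\underline d=(d_1,d_2)$ without common factor, where $d_1,d_2\geq1$. We define $I$, $\tau$, $F_p$ and $M^t_{\underline\mu}$, for $\underline\mu\in\ZZ^2$, as before. Saturations are now taken with respect to the irrelevant ideal of $\PP^1\times\PP^1$, and inequalities between pairs are componentwise. The range of degrees in (i) below is the one obtained in \cite[\S6]{BBC14} for birational maps to a surface in $\PP^3$ with complete intersection base points.

\begin{thm}
Let $t\geq\tau$, and assume that one of the following holds:
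\begin{itemize}
\item[(i)] $\underline\mu\geq(2d_1-1,d_2-1)$ or $\underline\mu\geq(d_1-1,2d_2-1)$;
\item[(ii)] $t\geq2$, $\underline\mu\geq(d_1-1,d_2-1)$, and $I^{t-1}$ agrees with its saturation in degree $\underline\mu+(t-1)\underline d$.
\end{itemize}
Then $\corank M^t_{\underline\mu}(p)=\chi(\Oc_{F_p}(\underline\mu))$ for all $p\in\PP^r$.
\end{thm}
\begin{proof}
We apply \S\ref{sec:koszul} to $X=\PP^1\times\PP^1$, $L=\Oc(\underline d)$ and $A=\Oc(\underline\mu)$. The base scheme is finite, so \eqref{H} holds. By the K\"unneth formula, $H^2(\Oc(a,b))=0$ if $a\geq-1$ or $b\geq-1$, and $H^1(\Oc(a,b))=0$ if $a,b\geq-1$ or if $a,b\leq-1$. Hence $A$ is admissible in both cases, and strongly admissible in case (i). As $\Hc_1(V,1)$ has finite support, Proposition \ref{prop:key}(iii) gives $W_j=(I^j)_{\underline\mu+j\underline d}$ for $j\geq t-1$ in both cases.

The proof of Lemma \ref{lem:fiber} does not depend on the grading. So \eqref{eq:ses}, Proposition \ref{prop:rho} and the isomorphism \eqref{eq:coker} remain valid. Since $I_p\neq0$, the scheme $Y_p$ agrees outside a finite set with an effective divisor $C$, possibly zero. The line bundle $N:=\omega_X\otimes L\otimes A^{-1}$ has bidegree at most $(-1,-1)$, and so does $N(-C)$. Thus $H^0(N)=H^1(N(-C))=0$, which implies \eqref{eq:nosection}. By Lemma \ref{lem:curve} and Proposition \ref{prop:rho}, the map $\rho_p$ is bijective and $\Oc_{F_p}(\underline\mu)$ has no higher cohomology.
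\end{proof}

\end{document}
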